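\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Instability of the EPDiff Solitary Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The EPDiff equation extends the Camassa-Holm equation to Sobolev metrics of any order $s$ in any dimension $d$. We prove that for $s>d/2+1$ all its solitary waves are orbitally unstable in the energy space, and that a generic solution of finite energy emits no solitary wave. We also prove that the periodic pulsons of all the higher-order Camassa-Holm and $\mu$-Camassa-Holm equations are orbitally unstable.
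\end{abstract}

\maketitle

\section{Introduction}
The EPDiff equation
\begin{equation}\label{EPDiff}
m_t+u\cdot\nabla m+(Du)^Tm+(\dive u)\,m=0,\qquad m=Au,
\end{equation}
for a velocity field $u(x,t)$ on $M=\R^d$ or $M=\T^d=\R^d/\Z^d$, governs the geodesics of the right-invariant metric $\|u\|^2=\int Au\cdot u\,dx$ on the diffeomorphism group of $M$. Here $A$ is a positive elliptic Fourier multiplier of order $2s$, the standard example being $(1-\Delta)^s$. The equation is used in image registration and as a regularization of the Euler equations \cite{H-M, M-M}. In one dimension it reads
\begin{equation}\label{oneD}
m_t+um_x+2u_xm=0,\qquad m=Au.
\end{equation}
The most studied operators in this case are
\begin{equation}\label{operators}
A=(1-\partial_x^2)^k,\qquad A=\sum_{j=0}^k(-\partial_x^2)^j,\qquad A=\mu+(-\partial_x^2)^k,
\end{equation}
where the last one acts on the circle and $\mu(u)$ is the mean of $u$. For $k=1$ they give the Camassa-Holm equation \cite{C-H} and the $\mu$-Camassa-Holm equation \cite{KLM}. For $k\geq2$ they give the higher-order versions of these equations, cf. \cite{C-K, M-Z, ZYKL}.

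Three features of (\ref{EPDiff}) matter for us: (a) The energy $\|u\|^2$ and the total momentum $\int m\,dx$ are conserved. (b) The momentum $m$ is transported by the particle flow of $u$. (c) If $s>d/2+1$, the equation is globally well-posed in the energy space $H^s$ \cite{BEK, B-V}. This range contains all the operators (\ref{operators}) with $k\geq2$.

Equation (\ref{EPDiff}) has \emph{solitary waves}, by which we mean solutions $\varphi(x-ct)$ with $0\neq\varphi\in H^s(\R^d)$ and $c\neq0$. The simplest are the \emph{pulsons}, or landmark solitons,
\begin{equation}\label{pulson}
u(x,t)=G(x-ct)P,\qquad c=G(0)P,\qquad P\in\R^d\setminus\{0\},
\end{equation}
where $G$ is the Green's function of $A$ \cite{F-H, H-M}. The same formula defines periodic pulsons on $\T^d$. For the Camassa-Holm equation, (\ref{pulson}) is the peakon. For $A=(1-\partial_x^2)^2$ it is the pseudo-peakon with profile $c(1+|x|)e^{-|x|}$.

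Fringer and Holm \cite{F-H} found numerically that pulsons behave like stable solitons for a wide variety of kernels, and they conjectured that pulsons dominate the evolution of most confined initial data. Formal and numerical evidence of this kind for $A=(1-\partial_x^2)^k$ is given in \cite{M-Z}, and the stability of pseudo-peakons is among the problems listed in \cite{ZYKL}. The natural question is that of \emph{orbital stability}: does every solution which starts near $\varphi$ in the energy norm stay near the set of translates of $\varphi$?

For $k=1$ the answer is yes. This was proved by Constantin and Strauss \cite{C-S} on the line, by Lenells \cite{L} on the circle, and by Chen, Lenells and Liu \cite{CLL} for the $\mu$-Camassa-Holm equation. We know of no published result that decides the question for any $s>d/2+1$. We show that the answer is no.

\begin{theorem}\label{thm_intro1}
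If $s>d/2+1$, every solitary wave of (\ref{EPDiff}) is orbitally unstable in $H^s(\R^d)$. If $s\geq2$, the periodic pulsons of (\ref{oneD}) are orbitally unstable in $H^s(\T)$.
\end{theorem}

Thus, in each of the families (\ref{operators}), the pulsons are orbitally stable if and only if $k=1$. On $\R^d$ the instability follows from a property of all solutions: an arbitrarily small change of the initial data confines the momentum, at any prescribed time $T\geq 1$, to a ball of radius $O(T^{2/(d+2)})$. This also rules out soliton resolution for generic data of finite energy.

\begin{theorem}\label{thm_intro2}
If $s>d/2+1$, the initial data whose solutions emit a solitary wave form a meagre subset of $H^s(\R^d)$.
\end{theorem}

Section \ref{outlinesec} explains the method. Section \ref{proofsec} contains the precise statements, which also cover waves with a hyperbolic stagnation point, and their proofs. In section \ref{commentssec} we comment on the hypotheses and on the cases that we do not treat.

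\section{Outline of Proof}\label{outlinesec}
Instability is usually deduced either from an unstable eigenvalue of the linearized equation or from the variational structure of the wave. Neither route is convenient here. The momentum of a pulson is a Dirac measure, which makes the linearization singular. Moreover, we wish to treat all solitary waves without knowing their profiles.

A third source of instability is the stretching of short waves by the particle flow. For the Euler equations, its linear theory is due to Friedlander and Vishik \cite{F-V} and to Lifschitz and Hameiri \cite{L-H}, and Koch \cite{K} showed that stability in H\"older norms restricts the growth of the flow map. We use the same physical effect. The difficulty is that a short wave of small but fixed energy alters the flow, so that in the long run the stretching need not occur where the wave was placed.

Let $\eta(t)$ denote the particle flow of a solution, and put
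$$\kappa=s-\frac d2-1>0.$$
The argument has three steps.
\begin{itemize}
\item If a suitable momentum packet of norm $\epsilon$ is concentrated at a point $x$, then its norm at time $T$ is at least of order $\epsilon|D\eta(T,x)|^\kappa$. Since energy is conserved, the stretching at $x$ is bounded independently of $T$.
\item We divide the energy $\epsilon^2$ among many such packets, spread over a ball. By Brouwer's fixed point theorem, there is a division for which all of this energy sits in the packets that the \emph{perturbed} flow amplifies most. For this perturbation, $\eta(T)$ is Lipschitz on the whole ball, with a constant that depends neither on $T$ nor on the radius $\rho$ of the ball.
\item A ball of radius $\rho$ can be loaded with a total momentum of order $\epsilon\rho^{d/2}$ at an energy cost of $\epsilon^2$. The center of momentum then moves with speed $O(\rho^{-d/2})$, and this keeps the image of the ball near the origin.
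\end{itemize}
With $\rho$ of order $T^{2/(d+2)}$, we obtain a solution whose momentum at time $T$ lies within distance $O(T^{2/(d+2)})$ of the origin. A stable solitary wave would have traveled a distance of order $T$.

The last step has no counterpart on the circle. There we construct an exact solution which leaves the pulson at $t=-\infty$. It consists of two particles that carry opposite dipoles. Particles of this kind, and their merging in infinite time, have been studied in the incompressible setting in \cite{CHJM}. To prove convergence to the pulson we use the identity between energy, height and distance to the wave from \cite{C-S} and \cite[lemma 3.3]{CLL}, which holds for any Green's function.

\section{Proof of Instability}\label{proofsec}
Throughout, $s>d/2+1$ and $A$ is the Fourier multiplier with symbol $a(\xi)$, where $a$ is a smooth even function on $\R^d$ with values in the real symmetric $d\times d$ matrices, and
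$$a(\xi)\geq C^{-1}(1+|\xi|^2)^{s}I,\qquad |\partial^\alpha a(\xi)|\leq C_\alpha(1+|\xi|^2)^{s-|\alpha|/2}.$$
This includes the last operator in (\ref{operators}), since on the torus only the values of $a$ on $2\pi\Z^d$ matter. We write
$$\langle u,v\rangle=\int_M Au\cdot v\,dx,\qquad \|u\|^2=\langle u,u\rangle.$$
The norm $\|\cdot\|$ is equivalent to that of $H^s=H^s(M;\R^d)$. The operator norm of a matrix $F$ is $|F|$, and $B_r(y)$ is the closed ball of radius $r$ about $y$, with $B_r=B_r(0)$.

We take the following facts from Bauer, Escher and Kolev \cite{BEK}. The right-invariant metric defined by $\langle\cdot,\cdot\rangle$ is a smooth strong Riemannian metric on the group $\mathcal D^s$ of $H^s$-diffeomorphisms of $M$. It is geodesically complete. A geodesic from the identity with initial velocity in $H^\infty$ remains of class $H^\infty$.

By the \emph{solution} of (\ref{EPDiff}) with datum $u_0\in H^s$ we mean $u=\eta_t\circ\eta^{-1}$, where $\eta$ is the geodesic with $\eta(0)=\mathrm{id}$ and $\eta_t(0)=u_0$. We call $\eta$ the flow of $u$. Both $\eta(t)\in\mathcal D^s$ and $u(t)\in H^s$ depend continuously on $(t,u_0)$, and $\|u(t)\|=\|u_0\|$.

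Let $\mathcal S$ be the dense subspace of those $u\in H^s$ for which $Au\in C_c^\infty(M)$. Solutions with data in $\mathcal S$ are smooth, and (\ref{EPDiff}) says that $(\det D\eta)\,D\eta^T\,(m\circ\eta)$ is independent of time. Hence $\supp m(t)=\eta(t)(\supp m(0))$, and
\begin{equation}\label{transport}
\langle u(t),\psi\rangle=\int_M m(x,0)\cdot D\eta(t,x)^{-1}\psi(\eta(t,x))\,dx,\qquad \psi\in C_c^\infty(M).
\end{equation}

A traveling wave solution $\varphi(x-ct)$ is \emph{orbitally stable} if to each $\beta>0$ there corresponds a $\delta>0$ such that $\|u(0)-\varphi\|<\delta$ implies
$$\inf_y\|u(t)-\varphi(\cdot-y)\|<\beta\qquad\text{for all }t\geq0.$$
Otherwise it is \emph{orbitally unstable}. The next two theorems contain theorems \ref{thm_intro1} and \ref{thm_intro2}.

\begin{theorem}\label{thm_unstable}
A traveling wave solution $\varphi(x-ct)$ with $\varphi\in H^s$ is orbitally unstable in each of the following cases:
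\begin{enumerate}
\item[(i)] $M=\R^d$, $\varphi\neq0$ and $c\neq0$.
\item[(ii)] There is a point $x_0\in M$ with $\varphi(x_0)=c$ such that $D\varphi(x_0)$ has no eigenvalue on the imaginary axis and at least one with positive real part.
\item[(iii)] $M=\T$, $s\geq2$ and $\varphi=PG$ with $P\neq0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_confine}
Let $M=\R^d$.
\begin{enumerate}
\item[(a)] Given $u_0\in H^s$ and $\epsilon>0$, there is a constant $C$ with the following property. For each $T\geq1$ there is a solution with $u(0)\in\mathcal S$ such that
$$\|u(0)-u_0\|\leq\epsilon\qquad\text{and}\qquad\supp m(T)\subset B_{CT^{2/(d+2)}}.$$
\item[(b)] Let $R(t)/t^{2/(d+2)}\to\infty$ as $t\to\infty$. Then, for all data in a dense $G_\delta$ subset of $H^s$,
\begin{equation}\label{generic}
\liminf_{t\to\infty}\ \sup_{|x|\geq R(t)}|u(x,t)|=0.
\end{equation}
\end{enumerate}
\end{theorem}

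We say that a solution \emph{emits a solitary wave} if $u(\cdot+y(t),t)$ converges locally uniformly to a nonzero profile along some path with $y(t)/t\to c\neq0$. Such a solution violates (\ref{generic}) with $R(t)=t^{3/4}$, so theorem \ref{thm_intro2} follows from part (b).

We begin with bounds on the flow that depend only on the energy and the time. Fix $\gamma$ with $0<\gamma<\min(1,\kappa)$.

\begin{lemma}\label{lm_flow}
Given $\Lambda,T>0$, there is an $L$ such that, for every solution with $\|u(0)\|\leq\Lambda$, the matrix field $F=D\eta(T)$ satisfies
\begin{equation}\label{flowbounds}
|F(x)|\leq L,\qquad|F(x)^{-1}|\leq L,\qquad|F(x)-F(y)|\leq L|x-y|^\gamma.
\end{equation}
\end{lemma}
\begin{proof}
By conservation of energy and the Sobolev embedding, $\|u(t)\|_{C^{1,\gamma}}\leq C\Lambda$. Gronwall's inequality, applied to $\partial_tD\eta=(Du\circ\eta)D\eta$ and to the corresponding equation for $D\eta^{-1}$, gives the first two bounds on $[0,T]$. Consequently $Du\circ\eta$ is bounded in $C^\gamma$ on $[0,T]$. Gronwall's inequality for $D\eta(t,x)-D\eta(t,y)$ gives the third bound.
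\end{proof}

The next lemma measures how much a linear map can amplify a packet. We use the homogeneous norms $\|f\|_{\dot H^\sigma}^2=\int_{\R^d}|\xi|^{2\sigma}|\hat f|^2d\xi$, with the unitary Fourier transform. A pair $f,\psi\in C_c^\infty(\R^d;\R^d)$ will be called \emph{normalized} if
$$\|f\|_{\dot H^{-s}}=\|\psi\|_{\dot H^s}=1\qquad\text{and}\qquad\int f\,dx=0.$$

\begin{lemma}\label{lm_linear}
For every invertible matrix $F$ there is a normalized pair such that
$$\int_{\R^d}f(z)\cdot F^{-1}\psi(Fz)\,dz>\frac12|F|^\kappa.$$
\end{lemma}
\begin{proof}
Let $v(z)=F^{-1}\psi(Fz)$. Since $|\det F|\leq|F|^d$ and $|F^{-1}b|\geq|b|/|F|$,
$$\|v\|_{\dot H^s}^2=\frac1{|\det F|}\int|F^T\xi|^{2s}|F^{-1}\hat\psi(\xi)|^2d\xi\geq|F|^{-d-2}\int|F^T\xi|^{2s}|\hat\psi(\xi)|^2d\xi.$$
Let $\xi_0$ be a unit vector with $|F^T\xi_0|=|F|$. Take a real field whose Fourier transform is concentrated near $\pm\xi_0$, approximate it in $H^s$ by a field in $C_c^\infty$, and normalize. This gives a $\psi$ with $\|\psi\|_{\dot H^s}=1$ and $\|v\|_{\dot H^s}>\frac12|F|^\kappa$.

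Fix an integer $l\geq s/2$. The fields $\Delta^l\phi$ with $\phi\in C_c^\infty$ have integral zero. They are dense in $\dot H^{-s}$, because the Fourier transforms of test functions are dense in $L^2(|\xi|^{4l-2s}d\xi)$. The existence of $f$ now follows by duality.
\end{proof}

For a normalized pair and $h>0$, set
$$f^h(x)=h^{-s-d/2}f(x/h),\qquad\psi^h(x)=h^{s-d/2}\psi(x/h).$$
If $M=\T^d$, we identify these fields with their periodizations. Packets at different points become orthogonal as $h\to0$, which gives the following bound.

\begin{lemma}\label{lm_orthogonal}
There is a constant $C_1$, depending only on $A$ and $M$, with the following property. Let $(f_i,\psi_i)$, $1\leq i\leq n$, be normalized pairs and let $\delta>0$. Then, for all sufficiently small $h$,
$$\Big\|A^{-1}\sum_ib_if_i^h(\cdot-y_i)\Big\|\leq C_1,\qquad\Big\|\sum_ib_i\psi_i^h(\cdot-y_i)\Big\|\leq C_1,$$
whenever $\sum b_i^2=1$ and the points $y_i\in M$ have mutual distances at least $\delta$.
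\end{lemma}
\begin{proof}
Let $M=\R^d$. The $H^{-s}$ inner product of $f_i^h(\cdot-y_i)$ and $f_j^h(\cdot-y_j)$ equals
$$\int(h^2+|\xi|^2)^{-s}\,\hat f_i(\xi)\cdot\overline{\hat f_j(\xi)}\ e^{\mathrm i(y_j-y_i)\cdot\xi/h}\,d\xi.$$
By dominated convergence, the factor in front of the exponential tends to $|\xi|^{-2s}\hat f_i\cdot\overline{\hat f_j}$ in $L^1$. By the Riemann-Lebesgue lemma, the integral therefore tends to $\delta_{ij}$, uniformly in the points $y_i$. The same holds for the $H^s$ inner products of the fields $\psi_i^h(\cdot-y_i)$. For small $h$, the two sums thus have norm at most $2$ in $H^{-s}$ and $H^s$, respectively, which proves the claim.

If $M=\T^d$, choose representatives $y_i\in[0,1]^d$, and use that periodization is bounded from $H^{\pm s}(\R^d)$ to $H^{\pm s}(\T^d)$ on fields supported in $[-1,2]^d$.
\end{proof}

We come to the main lemma. The point is that the constant $K$ below depends neither on $T$ nor on $\Omega$.

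\begin{lemma}\label{lm_key}
Let $u_0\in\mathcal S$, $\epsilon>0$ and $\Lambda\geq\|u_0\|+\epsilon$, and put
$$K=(4C_1^2\Lambda/\epsilon)^{1/\kappa}.$$
Let $T>0$, and let $\Omega$ be a closed ball if $M=\R^d$, or the whole torus if $M=\T^d$. Then there is a $v\in\mathcal S$ with
$$\|v\|\leq\epsilon,\qquad\supp Av\subset\Omega,\qquad\int Av\,dx=0,$$
such that the flow of the solution with datum $u_0+v$ satisfies
$$\max_{x\in\Omega}|D\eta(T,x)|<K.$$
\end{lemma}
\begin{proof}
Let $L$ be given by lemma \ref{lm_flow}. Let $\mathcal X$ be the set of matrix fields $F$ on $\Omega$ which satisfy (\ref{flowbounds}) and $\max_\Omega|F|\geq K$. We must find $v$ such that $D\eta(T)|_\Omega\notin\mathcal X$. If $\mathcal X$ is empty, we take $v=0$.

\emph{Choice of the packets.} By the Arzel\`a-Ascoli theorem, $\mathcal X$ is compact in the uniform norm. By lemma \ref{lm_linear} and continuity, for each $F\in\mathcal X$ there are an interior point $x$ of $\Omega$ and a normalized pair such that $\int f(z)\cdot F(x)^{-1}\psi(F(x)z)\,dz>K^\kappa/2$. This is an open condition on $F$. Hence there are interior points $x_1,\dots,x_n$ and normalized pairs $(f_i,\psi_i)$ such that the functionals
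$$g_i(F)=\int_{\R^d}f_i(z)\cdot F(x_i)^{-1}\psi_i(F(x_i)z)\,dz$$
satisfy
\begin{equation}\label{detect}
\min_{F\in\mathcal X}\ \max_i\,g_i(F)>\frac12K^\kappa=\frac{2C_1^2\Lambda}\epsilon.
\end{equation}
Each $g_i$ depends continuously on $x_i$, uniformly on $\mathcal X$. After moving the points slightly, we may therefore assume that they are distinct.

\emph{Choice of the weights.} Let $\Sigma=\{w\in\R^n:w_i\geq0,\ \sum w_i=1\}$. For $w\in\Sigma$ and small $h>0$, define
$$v_w=\frac\epsilon{C_1}A^{-1}\sum_i\sqrt{w_i}\,f_i^h(\cdot-x_i).$$
Then $\|v_w\|\leq\epsilon$ by lemma \ref{lm_orthogonal}, and $Av_w$ is supported in $\Omega$ and has integral zero. Let $\eta_w$ be the flow at time $T$ of the solution with datum $u_0+v_w$. The vector $g(w)=(g_i(D\eta_w))_{i=1}^n$ depends continuously on $w$.

Following Hartman and Stampacchia \cite{H-S}, we apply Brouwer's theorem to the map which sends $w$ to the point of $\Sigma$ nearest to $w+g(w)$. At a fixed point we have $g(w)\cdot(w'-w)\leq0$ for all $w'\in\Sigma$, that is,
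\begin{equation}\label{fixedpoint}
\sum_iw_i\,g_i(D\eta_w)=\max_i\,g_i(D\eta_w).
\end{equation}
For each small $h$ we fix such a $w$, and we let $u$ be the solution with datum $u_0+v_w$.

\emph{The energy bound.} Consider the test field
$$\Psi=\sum_j\sqrt{w_j}\,\psi_j^h(\cdot-\eta_w(x_j)).$$
By (\ref{flowbounds}), both $\eta_w$ and its inverse are $L$-Lipschitz. The points $\eta_w(x_j)$ are thus separated by a distance independent of $h$ and $w$. Lemma \ref{lm_orthogonal} and conservation of energy give, for small $h$,
\begin{equation}\label{upper}
\langle u(T),\Psi\rangle\leq C_1\Lambda.
\end{equation}
We evaluate the left side by (\ref{transport}). The contribution of $Au_0$ is $O(h^{s-d/2})$, because $Au_0\in L^1$ and $\sup|\Psi|=O(h^{s-d/2})$. If $i\neq j$ and $h$ is small, the functions $f_i^h(x-x_i)$ and $\psi_j^h(\eta_w(x)-\eta_w(x_j))$ have disjoint supports. If $i=j$, the substitution $x=x_i+hz$ and (\ref{flowbounds}) lead to
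$$\int f_i(z)\cdot D\eta_w(x_i+hz)^{-1}\,\psi_i\Big(\frac{\eta_w(x_i+hz)-\eta_w(x_i)}h\Big)dz=g_i(D\eta_w)+O(h^\gamma).$$
All these errors are uniform in $w$. In view of (\ref{fixedpoint}),
$$\langle u(T),\Psi\rangle=\frac\epsilon{C_1}\max_i\,g_i(D\eta_w)+o(1),\qquad h\to0.$$
Comparing with (\ref{upper}), we find $\max_ig_i(D\eta_w)\leq2C_1^2\Lambda/\epsilon$ for small $h$. By (\ref{detect}), $D\eta_w|_\Omega\notin\mathcal X$, and $v=v_w$ has the required properties.
\end{proof}

\begin{remark}
The constant $L$, the number of packets and the scale $h$ all depend on $T$. None of them enters the final bound, because (\ref{fixedpoint}) replaces an average over the packets by a maximum.
\end{remark}

Lemma \ref{lm_key} controls the diameter of the support of the momentum. The next lemma will control its position. We write $m^1$ for the first component of $m$.

\begin{lemma}\label{lm_moments}
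Let $M=\R^d$. There are a constant $C$ and a function $\omega$, depending only on $A$, such that $\omega(\ell)\to0$ as $\ell\to\infty$ and the following statements hold.
\begin{enumerate}
\item[(a)] Every solution with datum in $\mathcal S$ satisfies
$$\frac d{dt}\int m^1dx=0,\qquad\Big|\frac d{dt}\int x\,m^1dx\Big|\leq C\|u\|^2.$$
\item[(b)] If $u\in\mathcal S$ and $m=Au$ is supported in $B_r(y)$ with $r\geq1$, then
$$\Big|\int(x-y)\,m^1dx\Big|\leq Cr^{d/2+1}\|u\|,\qquad\sup_{|x-y|\geq r+\ell}|u(x)|\leq\omega(\ell)\|u\|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The momentum has compact support, so $u$ is a Schwartz function. For any smooth field $\psi(x)$, equation (\ref{EPDiff}) gives
$$\frac d{dt}\int m\cdot\psi\,dx=\int Au\cdot(u\cdot\nabla\psi-\psi\cdot\nabla u)\,dx.$$
For $\psi=e_1$ the right side vanishes, since $A\partial_1$ is skew-symmetric. For $\psi=x_je_1$ the first term is $\int u^jm^1dx=O(\|u\|^2)$. For the second term, note that $S=x_j\partial_1$ has the adjoint $-S-\delta_{1j}$, so that
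$$2\int Au\cdot Su\,dx=\int u\cdot\big([A,S]-\delta_{1j}A\big)u\,dx.$$
The commutator $[A,S]$ is the multiplier with symbol $\xi_1\partial_ja(\xi)$, which has order $2s$. Hence this term is $O(\|u\|^2)$ as well.

(b) Let $\zeta\in C_c^\infty$ be equal to $1$ on $B_{1/2}$ and supported in $B_1$. The function $(x-y)\zeta((x-y)/2r)$ equals $x-y$ on $\supp m$ and has $H^s$-norm $O(r^{d/2+1})$. This gives the first bound. If $|x-y|\geq r+\ell$, then
$$u(x)=\int\Big(1-\zeta\Big(\frac{x-z}\ell\Big)\Big)G(x-z)\,m(z)\,dz.$$
Since $G\in H^s$, we have $\|(1-\zeta(\cdot/\ell))G\|_{H^s}\to0$, and the second bound follows.
\end{proof}

Our last lemma provides the solution needed on the circle.

\begin{lemma}\label{lm_dipoles}
Let $M=\T$, $s\geq2$ and $P>0$. There is a solution $u$ such that $u(0)$ is not a translate of $PG$ and
$$\lim_{t\to-\infty}\ \inf_y\|u(t)-PG(\cdot-y)\|=0.$$
\end{lemma}
\begin{proof}
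The function $G$ is even, of class $C^2$, and smooth away from $0$. Both $G$ and $G'$ belong to $H^s$, and
\begin{equation}\label{reproducing}
\langle G(\cdot-q),v\rangle=v(q),\qquad\langle-G'(\cdot-q),v\rangle=v'(q),\qquad v\in H^s.
\end{equation}
Fix $x_1\neq x_2$, and let $\pi$ map $\eta\in\mathcal D^s$ to the point with coordinates $q_i=\eta(x_i)$ and $\theta_i=\ln\eta'(x_i)$, $i=1,2$. The differential of $\pi$ sends $v\circ\eta$ to $(v(q_i),v'(q_i))_{i=1,2}$. By (\ref{reproducing}), $\pi$ is a Riemannian submersion onto $\{q_1\neq q_2\}\times\R^2$, equipped with the smooth metric whose Hamiltonian is $\frac12\|u\|^2$, where
\begin{equation}\label{ansatz}
u=\sum_{i=1}^2\big(p_i\,G(\cdot-q_i)-b_i\,G'(\cdot-q_i)\big)
\end{equation}
and $p_i,b_i$ are the momenta conjugate to $q_i,\theta_i$. The horizontal vectors are the fields $u\circ\eta$ with $u$ of this form. Horizontal lifts of geodesics are geodesics, because short geodesic arcs minimize length, lifting preserves speed, and $\pi$ does not increase length. Thus (\ref{ansatz}) is a solution of (\ref{oneD}) whenever its parameters satisfy Hamilton's equations. (The same argument for the map $\eta\mapsto\eta(x_1)$ shows, in any dimension, that (\ref{pulson}) is a solution.)

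The quantities $b_1$, $b_2$ and $p_1+p_2$ are conserved. We take
$$b_2=-b_1=b>0,\qquad p_1=\frac P2-p,\qquad p_2=\frac P2+p,$$
and we write $r=q_2-q_1$ and $W(r)=G(0)-G(r)$. From (\ref{reproducing}) and $\dot q_i=u(q_i)$ we obtain
\begin{equation}\label{reduced}
\|u\|^2-P^2G(0)=2p^2W(r)-Z(r),\qquad\dot r=2pW(r),
\end{equation}
where
$$Z(r)=\frac12P^2W(r)-2Pb\,G'(r)-2b^2\big(G''(r)-G''(0)\big).$$
Since $G''(0)<0$, there is an $r_0\in(0,1/2)$ such that $-G'(r)\geq r/C$ and $0<W(r)\leq Cr^2$ on $(0,r_0]$. Since $s\geq2$,
$$G''(r)-G''(0)=\sum_{\xi\in2\pi\Z}\frac{\xi^2(1-\cos\xi r)}{a(\xi)}\leq C\sum_{j\geq1}\frac{\min(1,j^2r^2)}{j^2}\leq Cr.$$
We may therefore fix $b>0$ so small that $Z>0$ on $(0,r_0]$.

Choose $r(0)=r_0$, and choose $p(0)>0$ so that $\|u\|^2=P^2G(0)$. By (\ref{reduced}), $p$ cannot vanish while $0<r\leq r_0$, and so
$$p=\sqrt{Z/(2W)},\qquad0<\dot r=\sqrt{2WZ}\leq Cr.$$
It follows that the parameters are defined for all $t\leq0$ and that $r\to0$ as $t\to-\infty$. Then $pW=\sqrt{WZ/2}\to0$ as well, so that
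$$u(q_1)=PG(0)-\Big(\frac P2+p\Big)W(r)+b\,G'(r)\longrightarrow PG(0).$$
As in \cite{C-S, CLL}, the first formula in (\ref{reproducing}) yields the identity
\begin{equation}\label{height}
\|u-PG(\cdot-y)\|^2=\big(\|u\|^2-P^2G(0)\big)+2P\big(PG(0)-u(y)\big).
\end{equation}
With $y=q_1(t)$, the right side tends to zero as $t\to-\infty$. Finally, $u(0)$ is not a translate of $PG$, because $Au(0)$ contains derivatives of Dirac measures.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_confine}]
(a) Choose $u_1\in\mathcal S$ with $\|u_1-u_0\|\leq\epsilon/3$, and $\rho_0\geq1$ with $\supp Au_1\subset B_{\rho_0}$. Given $T\geq1$, put
$$\rho=\rho_0T^{2/(d+2)},\qquad u_2=u_1\pm A^{-1}\big(\rho^{-d/2}\chi(x/\rho)\,e_1\big).$$
Here $\chi$ is a smooth radial function supported in $B_1$ with $\int\chi\,dx>0$. The $L^2$-norm of the added momentum is independent of $\rho$. We can thus fix $\chi$, independently of $T$, so small that $\|u_2-u_1\|\leq\epsilon/3$. We choose the sign so that $\Pi=\int(Au_2)^1dx$ satisfies
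\begin{equation}\label{anchor}
|\Pi|\geq\rho^{d/2}\int\chi\,dx.
\end{equation}

Apply lemma \ref{lm_key} to $u_2$, with $\epsilon/3$ in place of $\epsilon$, with $\Lambda=\|u_0\|+\epsilon$ and with $\Omega=B_\rho$. We obtain a solution such that $\|u(0)-u_0\|\leq\epsilon$, $\supp m(0)\subset B_\rho$, $\int m^1dx=\Pi$, and
$$\supp m(T)\subset\eta(T)(B_\rho)\subset B_{K\rho}(y),\qquad y=\eta(T,0),$$
where $K$ is independent of $T$. It remains to bound $y$. Let $J(t)=\int x\,m^1(x,t)\,dx$. By lemma \ref{lm_moments},
$$|\Pi|\,|y|\leq|\Pi y-J(T)|+|J(T)-J(0)|+|J(0)|\leq C(\rho^{d/2+1}+T),$$
with $C$ independent of $T$. Since $T\leq\rho^{d/2+1}$, inequality (\ref{anchor}) gives $|y|\leq C\rho$. This proves (a).

(b) Let $\mathcal O_n$ be the set of data for which $\sup_{|x|\geq R(t)}|u(x,t)|<1/n$ at some time $t\geq n$. This set is open by continuous dependence. It is dense by part (a), applied with a large $T$, and lemma \ref{lm_moments}(b). By Baire's theorem $\bigcap_n\mathcal O_n$ is a dense $G_\delta$ set, and (\ref{generic}) holds on it.
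\end{proof}

\begin{proof}[Proof of theorem \ref{thm_unstable}]
(i) Choose $D>0$ so that $\|\varphi(\cdot-z)-\varphi\|\geq\|\varphi\|$ for $|z|\geq D$, and let $\tau=4D/|c|$. By continuous dependence there is a $\beta\in(0,\|\varphi\|/2)$ such that
$$\|u(0)-\varphi\|<\beta\quad\text{implies}\quad\|u(\tau)-\varphi(\cdot-c\tau)\|<\tfrac12\|\varphi\|.$$
We also take $\beta$ so small that $\|v\|<\beta$ implies $\sup|v|<\frac12\max|\varphi|$.

Suppose that the wave is stable. For every solution starting in some neighborhood of $\varphi$, there are then points $y_n$, with $y_0=0$, such that
\begin{equation}\label{tracking}
\|u(n\tau)-\varphi(\cdot-y_n)\|<\beta,\qquad n=0,1,2,\dots.
\end{equation}
By translation invariance, $\|\varphi(\cdot-y_{n+1})-\varphi(\cdot-y_n-c\tau)\|<\|\varphi\|$. Hence $|y_{n+1}-y_n-c\tau|\leq D=|c|\tau/4$, and so $|y_n|\geq\frac34|c|n\tau$. If $|\varphi|$ attains its maximum at $x_*$, then
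$$|u(x_*+y_n,n\tau)|\geq\tfrac12\max|\varphi|.$$
For large $n$, this contradicts theorem \ref{thm_confine}(a) with $T=n\tau$ and lemma \ref{lm_moments}(b).

(ii) Let $\Gamma$ be the time-one map of the vector field $\varphi-c$. The flow of the traveling wave at time $1$ is $\Gamma+c$. The point $x_0$ is a fixed point of $\Gamma$, and $B=D\Gamma(x_0)=e^{D\varphi(x_0)}$ is a hyperbolic matrix with a nontrivial unstable subspace.

Suppose that the wave is stable, and let $\beta>0$ be small. Then (\ref{tracking}) holds, with $\tau=1$ and $y_0=0$, for all solutions starting in a neighborhood $\mathcal U$ of $\varphi$. By continuous dependence, $\|\varphi(\cdot-y_{n+1})-\varphi(\cdot-y_n-c)\|$ tends to zero with $\beta$, uniformly in $n$ and in the solution. The same is then true of $y_{n+1}-y_n-c$, provided that on the torus we successively adjust $y_1,y_2,\dots$ by periods of $\varphi$. Now $\eta(n+1)\circ\eta(n)^{-1}$ is the flow at time $1$ of the solution with datum $u(n)$. Therefore the maps
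$$\Gamma_n(x)=\big(\eta(n+1)\circ\eta(n)^{-1}\big)(x+y_n)-y_{n+1}$$
converge to $\Gamma$ in $C^1$ as $\beta\to0$, with the same uniformity.

Write $\Gamma_n(x_0+z)=x_0+Bz+E_n(z)$. Fixing first a small ball about $z=0$ and then $\beta$, we can make $|DE_n|$ as small as we like on this ball, and $|E_n(0)|$ as small as we like relative to its radius. Since $B$ is hyperbolic, the operator $(z_n)\mapsto(z_{n+1}-Bz_n)$ on bounded sequences has a bounded right inverse. The contraction principle thus gives an orbit $z_{n+1}=Bz_n+E_n(z_n)$, $n\geq0$, which stays in the ball. Along this orbit, the matrices $B+DE_n$ preserve a cone about the unstable subspace of $B$, and in an adapted norm they expand its vectors by a fixed factor $\lambda>1$. As $\eta(n)=\Gamma_{n-1}\circ\dots\circ\Gamma_0+y_n$, every solution starting in $\mathcal U$ satisfies
$$\max_{|x-x_0|\leq1}|D\eta(n,x)|\geq\lambda^n/C,\qquad n\geq1.$$
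For large $T=n$, this contradicts lemma \ref{lm_key}, applied to an element of $\mathcal U\cap\mathcal S$ with a small $\epsilon$.

(iii) By the symmetry $u(x,t)\mapsto-u(-x,t)$, we may assume $P>0$. Let $u$ be the solution of lemma \ref{lm_dipoles}. The translates of $PG$ form a compact set, so $u(0)$ has a positive distance $\beta$ from it. For large $T$, a translate of $u(-T)$ is arbitrarily close to $PG$, and the solution with this datum is at distance $\beta$ from that set at time $T$.
\end{proof}

\begin{remark}\label{rk_rotations}
If $d\geq2$ and $A$ commutes with the action of $O(d)$ on vector fields, one may prefer to measure the distance to the orbit $\mathcal E$ of $\varphi$ under all Euclidean motions. Let $\sigma\in O(d)$ fix $c$ and act as $-1$ on $c^\perp$. Then (i) remains true in this sense for every $\sigma$-invariant $\varphi$, and in particular for the pulsons.

To see this, rotate so that $c$ is parallel to $e_1$, and take $u_1$ to be $\sigma$-invariant in the proof of theorem \ref{thm_confine}(a). In lemma \ref{lm_key}, arrange that the $2n$ points $x_i,\sigma x_i$ are distinct, and replace $v_w$ by $\frac12(v_w+\sigma v_w)$. The reflected packets do not contribute to $\langle u(T),\Psi\rangle$, so the lemma holds with $K^\kappa$ doubled. The resulting solutions are $\sigma$-invariant.

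Each element of $\mathcal E$ is the profile of a wave with a well-defined velocity of length $|c|$. This velocity is uniformly continuous on $\mathcal E$, since $\mathcal E$ is compact modulo translations. Suppose that $u(n\tau)$ is within $\beta$ of an element of $\mathcal E$ with center $y_n$ and velocity $c_n$, where $c_0=c$. Then $c_{n+1}-c_n$ and $\sigma c_n-c_n$ tend to zero with $\beta$, uniformly in $n$. This forces $|c_n-c|\leq|c|/4$ for all $n$. With $D$ chosen uniformly over $O(d)$, we get $|y_{n+1}-y_n-c_n\tau|\leq D$ and hence $|y_n|\geq\frac12|c|n\tau$. The proof ends as before.
\end{remark}

\section{Comments}\label{commentssec}
The condition $s>d/2+1$ has two roles in the proof. It provides a global flow on the energy space, and it makes the exponent $\kappa$ in lemma \ref{lm_linear} positive. Some restriction on $s$ is necessary, in view of the stability theorems of \cite{CLL, C-S, L} for $d=s=1$.

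On the circle, the destabilizing perturbations must have momentum of both signs. Indeed, let $P>0$. If a smooth solution has $m\geq0$, then $\|u\|^2\leq(\max u)\int m\,dx$. Both $\|u\|^2$ and $\int m\,dx$ are conserved and continuous on $H^s(\T)$. Taking for $y$ a maximum point of $u$ in (\ref{height}), we see that such a solution stays near the translates of $PG$ if it starts near $PG$.

Our results concern the energy norm. The data in theorem \ref{thm_confine}(a) have smooth and compactly supported momentum, but they contain both very short and very long waves, and they depend on $T$. There is therefore no conflict with the simulations in \cite{F-H, M-Z}. We do not decide whether solitary waves are stable under perturbations that are small in stronger, weighted norms, or whether they emerge from a given smooth localized datum. Theorem \ref{thm_unstable} also leaves out the periodic pulsons for $3/2<s<2$, as well as the stationary solutions and the other periodic waves which do not satisfy (ii).

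\begin{thebibliography}{99}
\small

\bibitem{BEK}
\textsc{M. Bauer, J. Escher and B. Kolev,} Local and global well-posedness of the fractional order EPDiff equation on $\R^d$, {\it J. Differential Equations} {\bf 258} (2015), 2010--2053.

\bibitem{B-V}
\textsc{M. Bruveris and F.-X. Vialard,} On completeness of groups of diffeomorphisms, {\it J. Eur. Math. Soc.} {\bf 19} (2017), 1507--1544.

\bibitem{C-H}
\textsc{R. Camassa and D. D. Holm,} An integrable shallow water equation with peaked solitons, {\it Phys. Rev. Lett.} {\bf 71} (1993), 1661--1664.

\bibitem{CLL}
\textsc{R. M. Chen, J. Lenells and Y. Liu,} Stability of the $\mu$-Camassa-Holm peakons, {\it J. Nonlinear Sci.} {\bf 23} (2013), 97--112; arXiv:1011.4130.

\bibitem{C-K}
\textsc{A. Constantin and B. Kolev,} Geodesic flow on the diffeomorphism group of the circle, {\it Comment. Math. Helv.} {\bf 78} (2003), 787--804.

\bibitem{C-S}
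\textsc{A. Constantin and W. Strauss,} Stability of peakons, {\it Comm. Pure Appl. Math.} {\bf 53} (2000), 603--610.

\bibitem{CHJM}
\textsc{C. J. Cotter, D. D. Holm, H. O. Jacobs and D. M. Meier,} A jetlet hierarchy for ideal fluid dynamics, {\it J. Phys. A} {\bf 47} (2014), 352001.

\bibitem{F-V}
\textsc{S. Friedlander and M. M. Vishik,} Instability criteria for the flow of an inviscid incompressible fluid, {\it Phys. Rev. Lett.} {\bf 66} (1991), 2204--2206.

\bibitem{F-H}
\textsc{O. B. Fringer and D. D. Holm,} Integrable vs. nonintegrable geodesic soliton behavior, {\it Phys. D} {\bf 150} (2001), 237--263.

\bibitem{H-S}
\textsc{P. Hartman and G. Stampacchia,} On some non-linear elliptic differential-functional equations, {\it Acta Math.} {\bf 115} (1966), 271--310.

\bibitem{H-M}
\textsc{D. D. Holm and J. E. Marsden,} Momentum maps and measure-valued solutions (peakons, filaments, and sheets) for the EPDiff equation, in {\it The Breadth of Symplectic and Poisson Geometry}, Progr. Math. {\bf 232}, Birkh\"auser, 2005, 203--235.

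\bibitem{KLM}
\textsc{B. Khesin, J. Lenells and G. Misio\l ek,} Generalized Hunter-Saxton equation and the geometry of the group of circle diffeomorphisms, {\it Math. Ann.} {\bf 342} (2008), 617--656.

\bibitem{K}
\textsc{H. Koch,} Transport and instability for perfect fluids, {\it Math. Ann.} {\bf 323} (2002), 491--523.

\bibitem{L}
\textsc{J. Lenells,} Stability of periodic peakons, {\it Int. Math. Res. Not.} (2004), no. 10, 485--499.

\bibitem{L-H}
\textsc{A. Lifschitz and E. Hameiri,} Local stability conditions in fluid dynamics, {\it Phys. Fluids A} {\bf 3} (1991), 2644--2651.

\bibitem{M-Z}
\textsc{R. I. McLachlan and X. Zhang,} Asymptotic blowup profiles for modified Camassa-Holm equations, {\it SIAM J. Appl. Dyn. Syst.} {\bf 10} (2011), 452--468.

\bibitem{M-M}
\textsc{D. Mumford and P. W. Michor,} On Euler's equation and `EPDiff', {\it J. Geom. Mech.} {\bf 5} (2013), 319--344.

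\bibitem{ZYKL}
\textsc{S.-Y. Zhu, R.-X. Yao, D.-X. Kong and S.-Y. Lou,} Peakons and pseudo-peakons of higher order $b$-family equations, {\it Chinese Phys. Lett.} {\bf 42} (2025), 060301.

\end{thebibliography}
\end{document}
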